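\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\tY}{\widetilde{\mathbf Y}}
\newcommand{\hG}{\widehat\Gamma}
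\newcommand{\hd}{\hat\delta}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Rough stochastic It\^o--Wentzell formula of arbitrary order]
{Martingale reconstruction and a rough stochastic It\^o--Wentzell formula of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an It\^o--Wentzell formula for continuous rough semimartingales over a rough path of any finite $p$-variation, $p>2$. The random field needs only $\gamma>p$ spatial derivatives, and for non-integer $p$ the formula fails at $\gamma=p$. No spatial regularity is imposed on the martingale part of the field, and the composition is again a strongly controlled rough semimartingale.

This extends the formula of Dause, Friz, Jentzen and Song (2026), which requires $p<3$, Lipschitz brackets, and more than three derivatives of the martingale field.
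\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The It\^o--Wentzell formula \cite{Wen} gives the dynamics of $H_t(Y_t)$ when the field $H$ and the point $Y$ both move randomly. It is the chain rule behind stochastic flows and the method of characteristics for stochastic PDEs \cite{Kun,Kry}. Pathwise versions for level-two rough paths are due to Keller and Zhang \cite{KZ} and to Castrequini, Catuogno and Machado \cite{CCM}.

In filtering and in models with common noise, one source of randomness is frozen and treated as a rough path $\bX$, while the other remains a martingale. The two standard frameworks for such systems are the rough stochastic differential equations (RSDEs) of Friz, Hocquet and L\^e \cite{FHL} and the rough semimartingales of Friz and Zorin-Kranich \cite{FZK}. Working in the second, Dause, Friz, Jentzen and Song \cite[Theorem~4.24]{DFJS} obtained a \emph{rough stochastic It\^o--Wentzell formula}. Their rough path is $\alpha$-H\"older with $\alpha>1/3$, all brackets are Lipschitz in time, and
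\begin{equation}\label{eq:old}
 H_t(x)=F_t(x)+\int_0^t\beta_r(x)\,dW_r ,
\end{equation}
where $F$ is a pathwise controlled $\Lip^3$ field and $\beta_r\in\Lip^{3+\varepsilon}$. We remove these restrictions.

\subsection{Martingale reconstruction (Section~\ref{sec:rec})}
Suppose that at each scale $h$ a process is a controlled path plus the contribution of some martingale $M^h$. Theorem~\ref{thm:rec} produces one martingale that works at all scales. No bound on the $M^h$ and no compatibility between them is assumed. We apply it to martingales obtained by interpolating the field on a lattice of mesh $h$. In this way the martingale part of the field is never differentiated.

\subsection{The composition rule (Section~\ref{sec:calc})}
Fix any $p>2$. We define strongly controlled rough semimartingales and fields over a $p$-rough path. Their dynamics have the form
\[
 Y=Y_0+M+V+\int\bY\,d\bX,\qquad
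 H(x)=H_0(x)+G(x)+\int b(x)\,dK+\int\bH(x)\,d\bX .
\]
Here $M$ and $G(x)$ are continuous local martingales, $V$ and $K$ have finite variation, and the jets $\bY$, $\bH$ collect the Gubinelli derivatives up to order $\lfloor p\rfloor$. Our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{eq:IW}
\begin{aligned}
 H_t(Y_t)={}&H_0(Y_0)+\int_0^t(\bH\circ\bY)\,d\bX+\int_0^t b_r(Y_r)\,dK_r+\int_0^tG(dr,Y_r)\\
 &+\sum_l\int_0^t\partial_lH_r(Y_r)\,d(M^l+V^l)_r
 +\frac12\sum_{l,m}\int_0^t\partial_{lm}H_r(Y_r)\,d\br{M^l,M^m}_r\\
 &+\sum_l\Big\langle\int_0^\cdot\partial_lG(dr,Y_r),\,M^l\Big\rangle_t .
\end{aligned}
\end{equation}
It goes beyond \cite[Theorem~4.24]{DFJS} in five respects.
\begin{enumerate}
\item The roughness $p$ is arbitrary, instead of $p<3$.
\item The field is $\Lip^\gamma$ in space for some $\gamma>p$. This is weaker than $\Lip^3$ when $p<3$.
\item No regularity of $x\mapsto G(x)$ is assumed. The two integrals involving $G$ are constructed in the proof. If $G=\int\beta\,dW$ with $\beta\in C^1$, they equal $\int\beta(Y)\,dW$ and $\int\partial_l\beta(Y)\,dW$. The theorem also covers fields for which no $\beta_t$ is locally Lipschitz (Example~\ref{ex:spike}).
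\item Brackets and drifts need not be absolutely continuous in time, and the Gubinelli derivatives of the field may have martingale parts.
\item The composition $\bH\circ\bY$ is again a strongly controlled rough semimartingale, so the formula can be iterated. In \cite{DFJS} this is shown only for $\beta=0$.
\end{enumerate}

\subsection{Applications and sharpness (Section~\ref{sec:app})}
We recover the formula of \cite{DFJS}, with its non-geometric rough paths. We then obtain well-posedness of intrinsically defined RSDEs for every $p$, with smooth rough vector fields. Finally, we show that for non-integer $p$ the condition $\gamma>p$ cannot be relaxed to $\gamma=p$.

\subsection{Related work and auxiliary estimates (Section~\ref{sec:comments} and Appendix~\ref{sec:appendix})}
Section~\ref{sec:comments} records the origin of the ideas we use and the limits of the result. The appendix contains two elementary martingale estimates.

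\section{Notation}

Throughout, $T>0$ and $p>2$ are fixed, and $N=\lfloor p\rfloor$. We write $\delta U_{s,t}=U_t-U_s$. For $n\in\mathbb N_0$ and $\rho\in(n,n+1]$, the space $\Lip^\rho$ on a ball consists of the $C^n$ functions whose $n$th derivatives are $(\rho-n)$-H\"older.

\subsection{Martingales and clocks}
The filtered probability space $(\Omega,\mathfrak F,(\mathfrak F_t),\mathbb P)$ satisfies the usual conditions. \emph{Martingale} always means continuous local martingale starting at zero. For a vector-valued martingale, $\br M$ is the sum of the brackets of its coordinates. Note that $M\mapsto(\delta\br M_{s,t})^{1/2}$ satisfies the triangle inequality. Uniform convergence in probability is abbreviated u.c.p.

A \emph{clock} is a continuous, adapted, strictly increasing process $A$ on $[0,T]$ with $A_0=0$. It \emph{dominates} an increasing process $B$ if $A-B$ is nondecreasing. The scale $h$ always ranges over $\{2^{-n}:n\ge0\}$. Given a clock, two times $s,t$, in either order, are \emph{$h$-close} if $|A_t-A_s|\le h^p$. The \emph{$h$-cells} are the intervals between consecutive stopping times
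\[
 \tau^h_j=\inf\{t:A_t\ge jh^p\}\wedge T,\qquad j\ge0 .
\]
A generic $h$-cell is written $[\sigma,\sigma']$. The symbol $\lesssim$ allows an a.s.\ finite \emph{random} constant that is independent of $h$, of the cell, and of the times involved.

\subsection{Graded spaces}
Let $E=\bigoplus_{\kappa\in\mathbb N_0}E_\kappa$ be an orthogonal decomposition of a finite-dimensional Euclidean space. Let $\Lambda_h$ act on $E_\kappa$ as multiplication by $h^\kappa$, and put $\|e\|_h=|\Lambda_he|\le|e|$. For $E$-valued quantities,
\[
 e=O(h^\gamma)\quad\text{means}\quad\|e\|_h\lesssim h^\gamma .
\]

\subsection{Rough paths}
Fix a finite alphabet whose letters have weights in $\{1,\dots,N\}$. The weight $|w|$ of a word is the sum of the weights of its letters. The empty word is $\one$, and $uv$ denotes concatenation. Let $\cA$ be the graded space with orthonormal basis $\{w:|w|\le N\}$. We write $y=\sum_wy^ww$ and identify $\R$ with $\R\one$. The shuffle product, with words of weight greater than $N$ set to zero, is denoted by $y\cdot z$. It makes $\cA$ a commutative algebra, and $\|y\cdot z\|_h\lesssim\|y\|_h\|z\|_h$.

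A \emph{rough path} is a deterministic family of linear maps $\bX_{s,t}\colon\cA\to\R$, $w\mapsto X^w_{s,t}$, indexed by $s,t\in[0,T]$, such that $X^{\one}=1$,
\[
 X^w_{s,t}=\sum_{uv=w}X^u_{s,r}X^v_{r,t},\qquad
 \bX_{s,t}(u\cdot v)=X^u_{s,t}X^v_{s,t}\quad\text{if }|u|+|v|\le N,
\]
and $|X^w_{s,t}|\le|a_t-a_s|^{|w|/p}$ for $w\ne\one$, where $a$ is a continuous increasing function. If all letters have weight one, these are the continuous weakly geometric $p$-rough paths \cite{FV}. Other weights let us include non-geometric rough paths; see Section~\ref{sec:level2}. We fix $\bX$, and all clocks are assumed to dominate $a$.

Define linear maps on $\cA$ by
\begin{equation}\label{eq:Gamma}
 \Gamma_{t,s}w=\sum_{uv=w}X^u_{s,t}\,v .
\end{equation}
Chen's relation gives $\Gamma_{t,r}\Gamma_{r,s}=\Gamma_{t,s}$, and $\Gamma_{t,s}\one=\one$. For $h$-close $s,t$ and fixed $n$,
\begin{gather}
 \|\Gamma_{t,s}y\|_h\lesssim\|y\|_h,\qquad \|\Gamma_{t,s}y-y^{\one}\|_h\lesssim h|y|,\label{eq:Gbound}\\
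 \Big\|\Gamma_{t,s}\prod_{i=1}^ny_i-\prod_{i=1}^n\Gamma_{t,s}y_i\Big\|_h\lesssim h^{N+1}\prod_{i=1}^n|y_i| .\label{eq:mult}
\end{gather}
The bounds \eqref{eq:Gbound} are immediate. For \eqref{eq:mult} it suffices to consider words. If their total weight is at most $N$, the difference vanishes, because deconcatenation is a morphism for the shuffle product. Otherwise the first term is zero and the second is $O(h^{N+1})$ by \eqref{eq:Gbound}.

\section{Controlled processes and martingale reconstruction}\label{sec:rec}

In this section $E$ is any graded space and $A$ is a clock.

\begin{definition}
A \emph{propagator} is a family $\Gamma_{t,s}=\Gamma_t\Gamma_s^{-1}$, with $(\Gamma_t)$ continuous, adapted and $GL(E)$-valued, such that $\|\Gamma_{t,s}e\|_h\lesssim\|e\|_h$ for all $e\in E$ and all $h$-close $s,t$. Put
\[
 \hd U_{s,t}=U_t-\Gamma_{t,s}U_s .
\]
A family $(U^h)_h$ of continuous adapted $E$-valued processes is \emph{$\gamma$-controlled} if $\hd U^h_{s,t}=O(h^\gamma)$ for $h$-close $s,t$. A single process is $\gamma$-controlled if the constant family is.
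\end{definition}

For a single process this says that $|(\hd U_{s,t})_\kappa|\lesssim|\delta A_{s,t}|^{(\gamma-\kappa)/p}$ for $\kappa<\gamma$. For the propagator \eqref{eq:Gamma}, it is Gubinelli's notion of a controlled path \cite{Gub}. Being a propagator and being $\gamma$-controlled are both preserved when $A$ is replaced by a dominating clock.

We have $\hd U_{s,t}=\hd U_{r,t}+\Gamma_{t,r}\hd U_{s,r}$ and $\hd U_{t,s}=-\Gamma_{s,t}\hd U_{s,t}$. Two $h$-close times lie in the union of two consecutive $h$-cells. Hence $(U^h)$ is $\gamma$-controlled if and only if
\begin{equation}\label{eq:cell}
 \Gamma_{\sigma,t}U^h_t-U^h_\sigma=O(h^\gamma)\quad\text{for all $h$-cells $[\sigma,\sigma']$ and $t\in[\sigma,\sigma']$}.
\end{equation}
Two $h$-close times are also joined by at most $\lceil2^p\rceil$ steps that are $h/2$-close. So if $(U^h)_h$ is $\gamma$-controlled, then so is $(U^{h/2})_h$.

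For an $E$-valued martingale $M$, define the stochastic convolution
\[
 (\Gamma*M)_t=\Gamma_t\int_0^t\Gamma_r^{-1}\,dM_r .
\]
For a stopping time $\sigma$ and $t\ge\sigma$,
\begin{equation}\label{eq:conv}
 \Gamma_{\sigma,t}(\Gamma*M)_t-(\Gamma*M)_\sigma=\int_\sigma^t\Gamma_{\sigma,r}\,dM_r .
\end{equation}

\begin{lemma}\label{lem:bracket}
Let $(Q^h)_h$ be $E$-valued martingales.
\begin{enumerate}
\item[(i)] If $\delta\br{\Lambda_hQ^h}_{\sigma,\sigma'}\lesssim h^{2\gamma}$ on $h$-cells, then $(\Gamma*Q^h)_h$ is $\gamma'$-controlled for every $\gamma'<\gamma$.
\item[(ii)] If $(\Gamma*Q^h)_h$ is $\gamma$-controlled, then $\sum_hh^{-2\theta}\br{\Lambda_hQ^h}_T<\infty$ a.s.\ for every $\theta<\gamma-p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the $j$th $h$-cell $[\sigma,\sigma']$, let
\[
 I^{h,j}=\int_0^\cdot1_{(\sigma,\sigma']}(r)\,\Lambda_h\Gamma_{\sigma,r}\Lambda_h^{-1}\,d(\Lambda_hQ^h)_r .
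\]
On the cell, the matrix $\Lambda_h\Gamma_{\sigma,r}\Lambda_h^{-1}$ and its inverse have norm $\lesssim1$. Thus
$\br{I^{h,j}}_T\lesssim\delta\br{\Lambda_hQ^h}_{\sigma,\sigma'}\lesssim\br{I^{h,j}}_T$.
By \eqref{eq:cell} and \eqref{eq:conv}, the family $(\Gamma*Q^h)$ is $\gamma$-controlled exactly when $\sup_t|I^{h,j}_t|\lesssim h^\gamma$. Both claims now follow from Lemma~\ref{lem:app}.
\end{proof}

\begin{theorem}[Martingale reconstruction]\label{thm:rec}
Let $U$ be continuous and adapted. Let $(M^h)_h$ be martingales such that $(U-\Gamma*M^h)_h$ is $\gamma$-controlled. Then $M^h_\kappa$ converges u.c.p.\ as $h\to0$ to a martingale $M_\kappa$ for every $\kappa<\gamma-p/2$. Set $M_\kappa=0$ for the other $\kappa$. For every $\gamma'<\gamma$ there is a clock $A'$, dominating $A$, for which $U-\Gamma*M$ is $\gamma'$-controlled.

If $\widetilde M$ is another martingale such that $U-\Gamma*\widetilde M$ is $\gamma'$-controlled for some clock, then $\widetilde M_\kappa=M_\kappa$ for $\kappa<\gamma'-p/2$.
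\end{theorem}

\begin{proof}
Choose $\varepsilon\in(0,\gamma-\gamma')$ so small that, with $\theta=\gamma-p/2-\varepsilon$, the interval $[\theta,\gamma-p/2)$ contains no integer. Put $D^h=M^{h/2}-M^h$. The family
\[
 \Gamma*D^h=(U-\Gamma*M^h)-(U-\Gamma*M^{h/2})
\]
is $\gamma$-controlled. By Lemma~\ref{lem:bracket}(ii), the series
\[
 A'=A+\br{M^1}+\sum_hh^{-2\theta}\br{\Lambda_hD^h}
\]
converges uniformly a.s.\ and defines a clock. By construction,
\[
 (\delta\br{D^h_\kappa}_{s,t})^{1/2}\le h^{\theta-\kappa}(\delta A'_{s,t})^{1/2},\qquad s\le t .
\]
If $\kappa<\theta$, these bounds are summable in $h$. So $M^h_\kappa$ converges u.c.p.\ to a martingale $M_\kappa$, and $M_\kappa-M^h_\kappa=\sum_{h'\le h}D^{h'}_\kappa$. If $\kappa>\theta$, then $M_\kappa-M^h_\kappa=-M^1_\kappa-\sum_{h'>h}D^{h'}_\kappa$. In both cases, summing a geometric series gives
\[
 (\delta\br{M_\kappa-M^h_\kappa}_{s,t})^{1/2}\lesssim h^{\theta-\kappa}(\delta A'_{s,t})^{1/2}.
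\]
On the $h$-cells of $A'$ we therefore have
\[
 \delta\br{\Lambda_h(M-M^h)}_{\sigma,\sigma'}\lesssim h^{2\theta+p}=h^{2(\gamma-\varepsilon)} .
\]
By Lemma~\ref{lem:bracket}(i), the family $\Gamma*(M-M^h)$ is $\gamma'$-controlled for $A'$. Subtracting it from $U-\Gamma*M^h$ proves the first assertion.

For the second, $\Gamma*(M-\widetilde M)$ is $\gamma'$-controlled for the sum of the two clocks. Lemma~\ref{lem:bracket}(ii) with $\theta=\kappa$ gives $\sum_h\br{M_\kappa-\widetilde M_\kappa}_T<\infty$. The summand does not depend on $h$, so it is zero.
\end{proof}

\section{Rough stochastic calculus of arbitrary order}\label{sec:calc}

From now on $\Gamma$ is the propagator \eqref{eq:Gamma}, and $\gamma\in(p,N+1]$.

\subsection{Strongly controlled rough semimartingales}

\begin{definition}\label{def:scrsm}
A continuous adapted $\cA$-valued process $\bY$ is a \emph{strongly controlled rough semimartingale of order $\gamma$} ($\gamma$-scRSM) if, for some clock,
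\[
 \bY-\Gamma*\bM-V\quad\text{is $\gamma$-controlled}.
\]
Here $\bM$ is an $\cA$-valued martingale, and $V$ is a real, continuous, adapted process of finite variation with $V_0=0$. We write $Y^w,M^w$ for the coefficients of $\bY,\bM$. We put $Y=Y^{\one}$, and call $M=M^{\one}$ the \emph{martingale part} and $V$ the \emph{drift}. Processes with values in $\cA^d$ are treated componentwise.
\end{definition}

The name is that of \cite[Definition~4.11]{DFJS}, whose processes are included by Section~\ref{sec:level2}. The definition encodes an integral identity.

\begin{proposition}\label{prop:int}
Let $\bY$ be a $\gamma$-scRSM. Along any deterministic partitions $\pi$ of $[0,t]$ with mesh tending to zero, the limit
\begin{equation}\label{eq:RS}
 \int_0^t\bY\,d\bX:=\lim\sum_{[u,v]\in\pi}\ \sum_{w\ne\one}Y^w_uX^w_{u,v}
\end{equation}
exists in probability, and $Y_t=Y_0+M_t+V_t+\int_0^t\bY\,d\bX$. In particular, $\bY$ determines $M$ and $V$. Moreover, for a suitable clock,
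\begin{equation}\label{eq:Yh}
 |\delta Y_{s,t}|\lesssim h\quad\text{for $h$-close }s,t .
\end{equation}
\end{proposition}

\begin{proof}
Let $U=\bY-\Gamma*\bM-V$. Since $\Gamma$ is deterministic, the $\one$-coefficient of $\hd\bY_{u,v}$ is
\[
 \delta Y_{u,v}-\sum_{w\ne\one}Y^w_uX^w_{u,v}
 =\delta(M+V)_{u,v}+\sum_{w\ne\one}\int_u^vX^w_{r,v}\,dM^w_r+(\hd U_{u,v})^{\one}.
\]
The last term is $\lesssim(\delta A_{u,v})^{\gamma/p}$ in absolute value, so its sum over $\pi$ tends to zero a.s. For each $w\neq\one$, the stochastic integrals add up to a single integral against $M^w$ whose deterministic integrand tends to zero uniformly. This proves the identity.

Let the clock also dominate $\br\bM$ and the variation of $V$. Since $p/2>1$, Lemma~\ref{lem:bracket}(i) shows that $\Gamma*\bM$ is $1$-controlled. Hence so is $\bY$, and \eqref{eq:Yh} follows from \eqref{eq:Gbound}.
\end{proof}

The sums in \eqref{eq:RS} are the usual compensated Riemann sums for $\sum_i\int Y^i\,dX^i$, where $i$ runs over the letters and $Y^i$ has Gubinelli derivatives $Y^{wi}$.

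\subsection{Fields and their martingale part along a path}

\begin{definition}\label{def:field}
An adapted field $\bH_t(x)=\sum_wH^w_t(x)\,w$, $x\in\R^d$, is a \emph{$\gamma$-scRSM field} if the following conditions hold.
\begin{enumerate}
\item[(F1)] Almost surely, $H^w_t\in\Lip^{\gamma-|w|}$ on every ball, uniformly in $t$, and $\partial^kH^w$ is continuous in $(t,x)$ for multi-indices $k$ with $|k|+|w|\le N$.
\item[(F2)] There are a continuous adapted increasing process $K$, a real progressively measurable field $b$, and for each $x$ an $\cA$-valued martingale $\bG(x)$, with the following properties. Almost surely, $b_t\in\Lip^{\gamma-p}$ on every ball, uniformly in $t$. For each $x$,
\[
 \bH(x)-\Gamma*\bG(x)-\int_0^\cdot b_r(x)\,dK_r\quad\text{is $\gamma$-controlled}.
\]
The clock is independent of $x$, and on each ball the random constant can be chosen independent of $x$.
\end{enumerate}
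We write $H=H^{\one}$ and $G=G^{\one}$.
\end{definition}

No continuity, or even measurability, of $\bG$ in $x$ is required. The null set in the controlledness condition may depend on $x$, and the clock need not dominate the brackets $\br{\bG(x)}$.

Let $\cP$ be the space of polynomials in $\xi\in\R^d$ of degree at most $N$ with coefficients in $\cA$. Its orthonormal basis consists of the monomials $w\xi^k$, to which we assign degree $|w|+|k|$. By scaling and equivalence of norms,
\begin{equation}\label{eq:polynorm}
 \|P\|_h\asymp\sup_{|\xi|\le ch}\|P(\xi)\|_h
\end{equation}
for each $c>0$, with constants independent of $h$.

Let $Y$ be a continuous adapted $\R^d$-valued process satisfying \eqref{eq:Yh}. By \eqref{eq:Gbound} and \eqref{eq:polynorm},
\[
 (\hG_{t,s}P)(\xi)=\Gamma_{t,s}\big(P(\xi+Y_t-Y_s)\big)
\]
defines a propagator on $\cP$. It fixes $\one$ and commutes with differentiation in $\xi$. The Taylor jet of a $\gamma$-scRSM field along $Y$, and its drift along $Y$, are
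\[
 J_t(\xi)=\sum_{|k|+|w|\le N}\frac{\partial^kH^w_t(Y_t)}{k!}\,w\xi^k,\qquad B_t=\int_0^tb_r(Y_r)\,dK_r .
\]

\begin{proposition}\label{prop:trace}
There is a $\cP$-valued martingale $\bL=\sum_eL^ee$, where $e$ runs over the monomials, such that for every $\gamma'\in(p,\gamma)$ the process $J-\hG*\bL-B$ is $\gamma'$-controlled with respect to $\hG$ and a suitable clock. This property determines the coefficients
\begin{equation}\label{eq:traces}
 \int_0^\cdot G(dr,Y_r):=L^{\one},\qquad\int_0^\cdot\partial_lG(dr,Y_r):=L^{\xi_l},\quad l=1,\dots,d .
\end{equation}

Suppose in addition that $G(x)=\int\beta_r(x)\,dW_r$ for a finite-dimensional martingale $W$ and a progressively measurable field $\beta$ that is $C^1$ in $x$, with $\int_0^T\|\beta_r\|^2_{C^1(\mathfrak K)}\,d\br W_r<\infty$ a.s.\ for every ball $\mathfrak K$. Then
\[
 L^{\one}=\int_0^\cdot\beta_r(Y_r)\,dW_r,\qquad L^{\xi_l}=\int_0^\cdot\partial_l\beta_r(Y_r)\,dW_r .
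\]
\end{proposition}

\begin{proof}
Choose a clock that dominates $K$ and for which (F2) and \eqref{eq:Yh} hold. Polynomials of degree at most $N$ are uniquely determined by arbitrary values on $\{\nu\in\mathbb N_0^d:\nu_1+\dots+\nu_d\le N\}$. Let $(\ell_\nu)$ be the corresponding Lagrange basis. On an $h$-cell $[\sigma,\sigma']$ put, with componentwise integer part,
\[
 x=h\lfloor Y_\sigma/h\rfloor,\qquad x_\nu=x+h\nu,\qquad
 \lambda_{\nu,r}(\xi)=\ell_\nu\Big(\frac{Y_r+\xi-x}{h}\Big).
\]
All nodes $x_\nu$ lie in one random ball. For $r$ in the cell and $y\in\cA$,
\begin{equation}\label{eq:lambda}
 |x_\nu-Y_r|\lesssim h,\qquad\|\lambda_{\nu,r}\,y\|_h\lesssim\|y\|_h,\qquad
 \hG_{\sigma,r}(\lambda_{\nu,r}\,y)=\lambda_{\nu,\sigma}\,\Gamma_{\sigma,r}y .
\end{equation}
Define a $\cP$-valued martingale $\bL^h$ by prescribing, on each cell,
\begin{equation}\label{eq:Lh}
 d\bL^h_r=\sum_\nu\lambda_{\nu,r}\,d\bG_r(x_\nu).
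\end{equation}
The point $x$ is $\mathfrak F_\sigma$-measurable with values in $h\mathbb Z^d$. So \eqref{eq:Lh} is a sum over cells and lattice points $z$ of It\^o integrals against $\bG(z+h\nu)$, with integrands supported on $\{x=z\}\cap(\sigma,\sigma']$. After stopping when $A+|Y|$ reaches a given level, the sum is finite. Only countably many null sets from (F2) are involved.

Let $\widetilde J_t=\sum_\nu\lambda_{\nu,t}\bH_t(x_\nu)$ for $t$ in the cell. Interpolation reproduces the polynomial $J_t$. Hence Taylor's theorem, (F1) and \eqref{eq:lambda} give
\[
 \widetilde J_t-J_t=\sum_\nu\lambda_{\nu,t}\big(\bH_t(x_\nu)-J_t(x_\nu-Y_t)\big)=O(h^\gamma).
\]
By \eqref{eq:lambda}, (F2) and \eqref{eq:conv},
\begin{align*}
 \hG_{\sigma,t}\widetilde J_t-\widetilde J_\sigma
 &=\sum_\nu\lambda_{\nu,\sigma}\big(\Gamma_{\sigma,t}\bH_t(x_\nu)-\bH_\sigma(x_\nu)\big)\\
 &=\sum_\nu\lambda_{\nu,\sigma}\Big(\int_\sigma^t\Gamma_{\sigma,r}\,d\bG_r(x_\nu)+\int_\sigma^tb_r(x_\nu)\,dK_r\Big)+O(h^\gamma)\\
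 &=\int_\sigma^t\hG_{\sigma,r}\,d\bL^h_r+\delta B_{\sigma,t}+O(h^\gamma).
\end{align*}
The last step uses $\sum_\nu\ell_\nu=1$, $|b_r(x_\nu)-b_r(Y_r)|\lesssim h^{\gamma-p}$ and $\delta K_{\sigma,t}\le h^p$. By \eqref{eq:cell}, the family $J-B-\hG*\bL^h$ is $\gamma$-controlled. Theorem~\ref{thm:rec} now yields $\bL$. Since $\gamma'-p/2>1$, its components of degree zero and one are unique, and they are the u.c.p.\ limits of those of $\bL^h$.

For the last assertion, let $\beta^h_r$ be the polynomial that interpolates $\beta_r$ at the nodes of the current cell. The $\one$- and $\xi_l$-coefficients of $\bL^h$ are $\int\beta^h_r(Y_r)\,dW_r$ and $\int\partial_l\beta^h_r(Y_r)\,dW_r$. Interpolation reproduces the first-order Taylor polynomial of $\beta_r$ at $Y_r$. So the two integrands converge to $\beta_r(Y_r)$ and $\partial_l\beta_r(Y_r)$, and they are $\lesssim\|\beta_r\|_{C^1(\mathfrak K)}$ for a random ball $\mathfrak K$. By pathwise dominated convergence, the brackets of the errors tend to zero a.s. Hence the integrals converge u.c.p.
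\end{proof}

Thus the integrals \eqref{eq:traces} are limits of explicit finite-difference expressions in $G$. They exist even when $\beta$ has no bounded gradient.

\begin{example}\label{ex:spike}
Let $d=1$ and $2<p<\gamma<(p+3)/2$, and let $W$ be a Brownian motion. For even $n\ge2$, put
\begin{gather*}
 \psi_n(x)=2^{-n}\sum_{2^n\le j<2^{n+1}}\cos(jx),\qquad c_n=n^{-2}2^{-n(\gamma-p/2-1/2)},\\
 \beta^n_t(x)=c_n\psi_n(x-2^{np}t),\qquad H^n_t(x)=\int_0^te^{-2^{np}(t-r)}\beta^n_r(x)\,dW_r .
\end{gather*}
Since $\int_0^{2\pi}|\psi_n^{(k)}|^2\le C2^{2nk-n}$, the Gaussian field $\partial^kH^n$ has standard deviation at most $Cn^{-2}2^{-n(\gamma-k)}$. It is periodic in $x$, and its canonical metric is at most $2^{Cn}(|t-s|^{1/2}+|x-y|)$. Dudley's bound, Gaussian concentration and Borel--Cantelli give
\[
 \sup_{t,x}|\partial^kH^n_t(x)|\lesssim n^{-3/2}2^{-n(\gamma-k)},\qquad k\le3,
\]
uniformly in $n$. Therefore $H=\sum H^n$ converges in $\Lip^\gamma$, and $b=-\sum2^{np}H^n$ converges in $\Lip^{\gamma-p}$, uniformly in $t$. With the uniformly convergent series $\beta=\sum\beta^n$, we have $dH=b\,dt+\beta\,dW$. So $H\one$ is a $\gamma$-scRSM field.

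On the other hand, $\beta^n_t$ is a Littlewood--Paley block of $\beta_t$ at frequency $2^n$, with supremum $c_n$, and $2^nc_n\to\infty$. Hence the periodic function $\beta_t$ is not Lipschitz for any $t$.
\end{example}

\subsection{The It\^o--Wentzell formula}

A polynomial $P\in\cP$ can be evaluated at $\eta\in\cA^d$ using the product of $\cA$. For an $\cA^d$-valued scRSM $\bY$, put $\tY=\bY-Y$ and
\begin{equation}\label{eq:comp}
 (\bH\circ\bY)_t=J_t(\tY_t)=\sum_{|k|+|w|\le N}\frac{\partial^kH^w_t(Y_t)}{k!}\;w\cdot\tY_t^{\,k}.
\end{equation}
The $\one$-coefficient of this jet is $H_t(Y_t)$.

\begin{theorem}\label{thm:main}
Let $p>2$ and $\gamma\in(p,\lfloor p\rfloor+1]$. Let $\bH$ be a $\gamma$-scRSM field on $\R^d$. Let $\bY$ be an $\cA^d$-valued $\gamma$-scRSM with martingale part $M$ and drift $V$. Then $\bH\circ\bY$ is a $\gamma'$-scRSM for every $\gamma'\in(p,\gamma)$. Its martingale part and drift are
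\begin{align*}
 M^Z={}&\int_0^\cdot G(dr,Y_r)+\sum_l\int_0^\cdot\partial_lH_r(Y_r)\,dM^l_r,\\
 V^Z={}&\int_0^\cdot b_r(Y_r)\,dK_r+\sum_l\int_0^\cdot\partial_lH_r(Y_r)\,dV^l_r
 +\frac12\sum_{l,m}\int_0^\cdot\partial_{lm}H_r(Y_r)\,d\br{M^l,M^m}_r\\
 &+\sum_l\Big\langle\int_0^\cdot\partial_lG(dr,Y_r),\,M^l\Big\rangle .
\end{align*}
In particular, \eqref{eq:IW} holds, with the integrals defined by \eqref{eq:RS} and \eqref{eq:traces}.
\end{theorem}

\begin{proof}
Write $\bZ=\bH\circ\bY$, and let $M^{l,w}$ be the coefficients of $\bM$. Fix $\rho\in(\gamma',\gamma)$, so that
\[
 2<p<\rho<N+1\le p+1 .
\]
Take $\bL$ from Proposition~\ref{prop:trace}. Choose a clock for which \eqref{eq:Yh} holds and for which $J-\hG*\bL-B$ and $\bY-\Gamma*\bM-V$ are $\rho$-controlled. Enlarge it so that it dominates $\br\bL$, $\br\bM$ and the variation of $V$. Define an $\cA$-valued martingale by
\[
 d\bM^Z=\sum_ee(\tY)\,dL^e+\sum_{l,w}\partial_lJ(\tY)\cdot w\,dM^{l,w}.
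\]
Its $\one$-coefficient is $M^Z$. By \eqref{eq:cell}, \eqref{eq:conv} and Proposition~\ref{prop:int}, it suffices to prove that on $h$-cells
\begin{equation}\label{eq:goal}
 \Gamma_{\sigma,t}\bZ_t-\bZ_\sigma=\int_\sigma^t\Gamma_{\sigma,r}\,d\bM^Z_r+\delta V^Z_{\sigma,t}+O(h^{\gamma'}).
\end{equation}
Below, $r$ and $t$ lie in the cell $[\sigma,\sigma']$. We use two bounds that follow by expanding in monomials: if $Q\in\cP$ and $\eta,\eta'\in\cA^d$ are $O(h)$, then
\begin{equation}\label{eq:eval}
 \|\partial^kQ(\eta)\|_h\lesssim h^{-|k|}\|Q\|_h,\qquad
 \|Q(\eta)-Q(\eta')\|_h\lesssim|Q|\,\|\eta-\eta'\|_h .
\end{equation}

\emph{Step 1: transport to the left end of the cell.} Put
\[
 P_t=\hG_{\sigma,t}J_t,\qquad\eta_t=\Gamma_{\sigma,t}\bY_t-Y_\sigma=\Gamma_{\sigma,t}\tY_t+\delta Y_{\sigma,t}.
\]
Then $|P_t|\lesssim1$ by continuity, and $\eta_t=O(h)$ by \eqref{eq:Gbound} and \eqref{eq:Yh}. For $Q=\sum_kq_k\xi^k$ we have
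$(\hG_{\sigma,t}Q)(\eta_t)=\sum_k\Gamma_{\sigma,t}q_k\cdot(\Gamma_{\sigma,t}\tY_t)^k$.
So \eqref{eq:mult} gives, for $Q\in\cP$ and $y\in\cA$ with $|Q|,|y|\lesssim1$,
\begin{equation}\label{eq:cov}
 (\hG_{\sigma,t}Q)(\eta_t)\cdot\Gamma_{\sigma,t}y=\Gamma_{\sigma,t}\big(Q(\tY_t)\cdot y\big)+O(h^{N+1}).
\end{equation}

\emph{Step 2: approximation by semimartingales.} Write $e_r=\hG_{\sigma,r}e$ for monomials and $w_r=\Gamma_{\sigma,r}w$ for words. Define
\[
 \bar P_t=J_\sigma+\sum_e\int_\sigma^te_r\,dL^e_r+\delta B_{\sigma,t},\qquad
 \bar\eta^l_t=\eta^l_\sigma+\sum_w\int_\sigma^tw_r\,dM^{l,w}_r+\delta V^l_{\sigma,t}.
\]
By the choice of the clock, $P-\bar P=O(h^\rho)$ and $\eta-\bar\eta=O(h^\rho)$. In particular $\bar\eta=O(h)$. We split
\[
 \partial^k\bar P(\bar\eta)-\partial^kP(\eta)=\partial^k(\bar P-P)(\bar\eta)+\big(\partial^kP(\bar\eta)-\partial^kP(\eta)\big)
\]
and apply \eqref{eq:eval} and \eqref{eq:cov}. For $|k|\le2$ and every word $w$, this gives
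\begin{equation}\label{eq:der}
 \partial^k\bar P_r(\bar\eta_r)\cdot w_r=\Gamma_{\sigma,r}\big(\partial^kJ_r(\tY_r)\cdot w\big)+O(h^{\rho-|k|}).
\end{equation}
In the same way,
\begin{equation}\label{eq:e}
 e_r(\bar\eta_r)=\Gamma_{\sigma,r}\big(e(\tY_r)\big)+O(h^\rho).
\end{equation}
The case $k=0$, $w=\one$ of \eqref{eq:der} reads $\bar P_t(\bar\eta_t)=\Gamma_{\sigma,t}\bZ_t+O(h^\rho)$. Also $\bar P_\sigma(\bar\eta_\sigma)=\bZ_\sigma$. So the left-hand side of \eqref{eq:goal} is the increment of $\bar P(\bar\eta)$, up to $O(h^\rho)$.

The map $(P,\eta)\mapsto P(\eta)$ is polynomial on $\cP\times\cA^d$ and linear in $P$. The classical It\^o formula gives
\begin{equation}\label{eq:ito}
\begin{aligned}
 d\big(\bar P(\bar\eta)\big)={}&\sum_ee_r(\bar\eta)\,dL^e+\sum_{l,w}\partial_l\bar P(\bar\eta)\cdot w_r\,dM^{l,w}\\
 &+dB+\sum_l\partial_l\bar P(\bar\eta)\,dV^l
 +\frac12\sum_{l,m,v,w}\partial_{lm}\bar P(\bar\eta)\cdot v_r\cdot w_r\,d\br{M^{l,v},M^{m,w}}\\
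 &+\sum_{e,l,w}\partial_le_r(\bar\eta)\cdot w_r\,d\br{L^e,M^{l,w}} .
\end{aligned}
\end{equation}

\emph{Step 3: the martingale terms.} By \eqref{eq:der} and \eqref{eq:e}, the first line of \eqref{eq:ito} equals $\Gamma_{\sigma,r}\,d\bM^Z_r+dR_r$. Here $R$ is a sum of stochastic integrals over the cell, against the $L^e$ and $M^{l,w}$, with integrands $O(h^{\rho-1})$. Hence
\[
 \delta\br{\Lambda_hR}_{\sigma,\sigma'}\lesssim h^{2\rho-2+p}\le h^{2\rho}.
\]
Lemma~\ref{lem:app}(i) gives $\delta R_{\sigma,t}=O(h^{\gamma'})$, uniformly over all scales and cells.

\emph{Step 4: the finite variation terms.} By the Kunita--Watanabe inequality, each $V^l$ and each bracket in \eqref{eq:ito} has variation at most $h^p$ on the cell. Changing the corresponding integrands by $O(h^{\rho-p})$ therefore costs $O(h^\rho)$. Note that $h$, $h^{\rho-1}$ and $h^{\rho-2}$ are all at most $h^{\rho-p}$.

By \eqref{eq:der} and \eqref{eq:Gbound},
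\[
 \partial^k\bar P_r(\bar\eta_r)=\partial^kH_r(Y_r)+O(h^{\rho-p}),\qquad|k|=1,2 .
\]
Moreover $\one_r=\one$, and $w_r=O(h)$ for $w\ne\one$. Finally, consider $\partial_le_r=\hG_{\sigma,r}\partial_le$. If $e=\xi_l$, it equals $\one$. For any other monomial, $\partial_le$ is zero or has positive degree, so $\partial_le_r(\bar\eta_r)=O(h)$ by \eqref{eq:eval}.

Up to $O(h^\rho)$, the last two lines of \eqref{eq:ito} thus have the same integral over $[\sigma,t]$ as
\[
 dB+\sum_l\partial_lH(Y)\,dV^l+\frac12\sum_{l,m}\partial_{lm}H(Y)\,d\br{M^l,M^m}+\sum_ld\br{L^{\xi_l},M^l}.
\]
This is $dV^Z$, and \eqref{eq:goal} follows.
\end{proof}

\section{Applications and sharpness}\label{sec:app}

\subsection{The level-two formula}\label{sec:level2}

We deduce \cite[Theorem~4.24]{DFJS}. In that theorem $\alpha\in(1/3,1/2)$, and $(X,\mathbb X)$ is an $\alpha$-H\"older rough path whose bracket, defined by $\delta[X]=\delta X^{\otimes2}-2\operatorname{Sym}\mathbb X$, is Lipschitz. Take $p=1/\alpha$, $N=2$, $\gamma=3$, and a multiple of $t$ as the clock. Use letters $i$ of weight one and letters $[ij]=[ji]$ of weight two, and set
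\[
 X^i_{s,t}=\delta X^i_{s,t},\qquad X^{ij}_{s,t}=\mathbb X^{ij}_{s,t}+\tfrac12\delta[X]^{ij}_{s,t},\qquad X^{[ij]}_{s,t}=\delta[X]^{ij}_{s,t}.
\]
This is a rough path in our sense. The elements $e_{ij}=ij-\frac12[ij]$ satisfy
\[
 \Gamma_{t,s}e_{ij}=e_{ij}+\delta X^i_{s,t}\,j+\mathbb X^{ij}_{s,t},\qquad i\cdot j=e_{ij}+e_{ji}+[ij].
\]
We sum over repeated letters. A jet $U+U'_i\,i+U''_{ij}e_{ij}$ is then $3$-controlled exactly when
\[
 \delta U-U'\delta X-U''\mathbb X,\qquad\delta U'-U''\delta X,\qquad\delta U''
\]
have H\"older orders $3\alpha$, $2\alpha$ and $\alpha$.

A strongly controlled rough semimartingale of \cite{DFJS} has the form
\[
 Y=Y_0+V+M+\int(Y'-M',Y'')\,d(X,\mathbb X)+\int M'\,dX .
\]
Here $M'$ is a martingale, $(Y'-M',Y'')$ is a controlled path, and the last integral is defined by integration by parts. That integral equals $\int_0^t\delta X^i_{r,t}\,d(M'_i)_r$. Put $\bY=Y+Y'_i\,i+Y''_{ij}e_{ij}$ and $\bM=M+M'_i\,i$. Then $\bY-\Gamma*\bM-V$ is the jet of an ordinary rough integral, so it is $3$-controlled.

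For the field \eqref{eq:old}, let $F',F'',\dot F$ be the Gubinelli derivatives and the drift of $F$. Put
\[
 \bH=H+F'_i\,i+F''_{ij}e_{ij},\qquad\bG=\int\beta\,dW,\qquad b=\dot F,\qquad K_t=t .
\]
By \cite[Lemmas~3.11 and~4.21]{DFJS}, the fields $H,F',F'',\dot F$ are locally $\Lip^3,\Lip^2,\Lip^1,\Lip^1$, uniformly in time. Also, $(F-\int\dot F\,dt,F',F'')(x)$ satisfies the three bounds above uniformly in $x$; this uses that $\dot F$ is $\alpha$-H\"older in time and $1+\alpha>3\alpha$. So (F1) and (F2) hold.

Let $C_{ij}=DF'_j\,Y'_i+\frac12D^2H(Y'_i,Y'_j)$, with all fields evaluated at $Y$. Formula \eqref{eq:comp} becomes
\[
 \bH\circ\bY=H+(F'_i+DH\,Y'_i)\,i+(F''_{ij}+DH\,Y''_{ij}+C_{ij}+C_{ji})\,e_{ij}+C_{ij}\,[ij].
\]
In \eqref{eq:RS}, the two middle terms give the compensated sums against $(X,\mathbb X)$. The last term gives $\int C_{ij}\,d[X]^{ij}$. Together with the last part of Proposition~\ref{prop:trace}, this turns \eqref{eq:IW} into the formula of \cite{DFJS}.

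\subsection{Rough stochastic differential equations for every \texorpdfstring{$p$}{p}}

Let all letters have weight one, and let $f_i\in C_b^\infty(\R^d;\R^d)$. Write $\nabla_i$ for differentiation along $f_i$, and put
\[
 \nabla_{i_1\dots i_n}=\nabla_{i_1}\cdots\nabla_{i_n},\qquad\mathbf f(y)=\sum_w(\nabla_w\mathrm{id})(y)\,w\in\cA^d .
\]
Let $W$ be a Brownian motion. Let $\mu,\varsigma$ be progressively measurable coefficients that are bounded and Lipschitz in space, uniformly in $(t,\omega)$. We call $Y$ a \emph{solution} of
\begin{equation}\label{eq:RSDE}
 dY=\mu_t(Y)\,dt+\varsigma_t(Y)\,dW+f(Y)\,d\bX
\end{equation}
if $\mathbf f(Y)$ is a $\gamma$-scRSM for some $\gamma>p$, with martingale part $\int\varsigma(Y)\,dW$ and drift $\int\mu(Y)\,dt$. The integral equation then holds by Proposition~\ref{prop:int}.

\begin{corollary}\label{cor:rsde}
For every $p>2$ and every $\mathfrak F_0$-measurable initial value, \eqref{eq:RSDE} has a unique solution.
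\end{corollary}

\begin{proof}
We use the following facts from \cite[Chapters~10--11]{FV}. The equation $dy=f(y)\,d\bX$ generates a continuous flow of smooth diffeomorphisms $\phi_{t,s}=\phi_{s,t}^{-1}$, $s,t\in[0,T]$. Their derivatives of each positive order are uniformly bounded. For $h$-close $s,t$, one has $|\phi_{t,s}(y)-\bX_{s,t}(\mathbf f(y))|\lesssim h^{N+1}$ uniformly in $y$.

By the Leibniz rule, $g\mapsto\sum_w\nabla_wg(y)\,w$ is an algebra morphism from $C^\infty$ to $\cA$. It depends only on the Taylor polynomial of order $N$ of $g$ at $y$. Hence
\begin{equation}\label{eq:morph}
 \sum_w\nabla_wg(y)\,w=\sum_{|k|\le N}\frac{\partial^kg(y)}{k!}\,(\mathbf f(y)-y)^k .
\end{equation}
Taylor's theorem and the shuffle relation now give
\begin{equation}\label{eq:euler}
 g\circ\phi_{t,s}=\sum_wX^w_{s,t}\nabla_wg+O(h^{N+1}),
\end{equation}
locally uniformly in space and uniformly for $g$ in bounded subsets of $C^\infty$. All derivatives of the error are locally bounded. By interpolation, each of them is $O(h^\gamma)$ for any $\gamma<N+1$.

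Put $\phi_t=\phi_{t,0}$ and $\psi_t=\phi_t^{-1}$. Let $S(i_1\dots i_n)=(-1)^ni_n\dots i_1$ be the antipode. It satisfies $X^v_{t,s}=\bX_{s,t}(Sv)$, and $\sum_{vw=u}v\cdot Sw=0$ for $u\ne\one$. Define
\[
 \Phi_t=\mathbf f\circ\phi_t,\qquad\Psi_t=\sum_w(\nabla_w\psi_t)\,Sw .
\]
Applying \eqref{eq:euler} to $g=\nabla_v\mathrm{id}$ gives $\Phi_t=\Gamma_{t,s}\Phi_s+O(h^\gamma)$. Applying it to $\psi_t=\psi_s\circ\phi_{s,t}$ gives
\[
 \Psi_t=\sum_{|wv|\le N}(\nabla_{wv}\psi_s)\,\bX_{s,t}(Sv)\,Sw+O(h^\gamma)=\Gamma_{t,s}\Psi_s+O(h^\gamma).
\]
So $\Phi$ and $\Psi$ are $\gamma$-scRSM fields with $\bG=0$ and $b=0$, for every $\gamma\in(p,N+1)$.

Let $Y$ be a solution. By \eqref{eq:morph},
\[
 \Psi\circ\mathbf f(Y)=\sum_{|vw|\le N}(\nabla_{vw}\psi)(Y)\;v\cdot Sw=\psi(Y)\,\one .
\]
The rough integral in \eqref{eq:IW} therefore vanishes, and $\widehat Y=\psi(Y)$ solves
\begin{equation}\label{eq:SDE}
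 d\widehat Y=\Big(D\psi_t\,\mu_t+\tfrac12D^2\psi_t:\varsigma_t\varsigma_t^\top\Big)(\phi_t(\widehat Y))\,dt+(D\psi_t\,\varsigma_t)(\phi_t(\widehat Y))\,dW .
\end{equation}
This It\^o equation has bounded Lipschitz coefficients, which proves uniqueness.

Conversely, let $\widehat Y$ solve \eqref{eq:SDE} and put $Y=\phi(\widehat Y)$. The jet $\widehat Y\one$ is an scRSM. By Theorem~\ref{thm:main}, so is $\Phi\circ(\widehat Y\one)=\mathbf f(Y)$. Its martingale part and drift add up to
\[
 \int D\phi(\widehat Y)\,d\widehat Y+\frac12\sum_{l,m}\int\partial_{lm}\phi(\widehat Y)\,d\br{\widehat Y^l,\widehat Y^m}.
\]
Differentiating $\phi_t\circ\psi_t=\mathrm{id}$ twice shows that this equals $\int\mu(Y)\,dt+\int\varsigma(Y)\,dW$.
\end{proof}

\subsection{Failure at \texorpdfstring{$\gamma=p$}{gamma=p}}

Take a single letter $i$ and a scalar $1/p$-H\"older path $X$, with iterated integrals $(\delta X)^k/k!$. The jet $\bY=X+i$ satisfies $\hd\bY=0$. For $g\in\Lip^p$, the field $\bH=g\one$ satisfies (F1) and (F2) with $\gamma=p$, $\bG=0$ and $b=0$. Formula \eqref{eq:IW} would say that
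\[
 \Sigma(\pi)=\sum_{[u,v]\in\pi}\sum_{k=1}^N\frac{g^{(k)}(X_u)}{k!}(\delta X_{u,v})^k
\]
converges to $g(X_T)-g(X_0)$.

\begin{proposition}\label{prop:sharp}
For every non-integer $p>2$ there are a $1/p$-H\"older path $X$, a function $g\in\Lip^p(\R)$, and partitions $\pi_n$ of $[0,T]$ with vanishing mesh, such that
\[
 \liminf_{n\to\infty}\Sigma(\pi_n)>g(X_T)-g(X_0).
\]
\end{proposition}

\begin{proof}
Let $h_n=2^{-n^2}$. Let $\varphi$ be smooth and $1$-periodic, with $\varphi(x)=x^2$ near zero. Put
\[
 X_t=3\sum_{m\ge1}h_m\sin(2\pi th_m^{-p}),\qquad g(x)=\sum_{m\ge1}h_m^p\varphi(x/h_m).
\]
Splitting each series at the scale of the increment shows that $X$ is $1/p$-H\"older and that $g^{(N)}$ is $(p-N)$-H\"older.

Let $\pi_n$ start at $0$, place a new point each time $X$ has moved by $h_n$ since the previous point, and end at $T$. On each interval of $\pi_n$, the oscillation of $X$ is at most $2h_n$. On any interval of length $h_n^p$, the $n$th term of $X$ has oscillation $6h_n$. The other terms contribute at most
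\[
 Ch_n^p\sum_{m<n}h_m^{1-p}+C\sum_{m>n}h_m=o(h_n).
\]
So for large $n$ the mesh of $\pi_n$ is at most $h_n^p$, and $\pi_n$ has at least $Th_n^{-p}$ intervals.

On every interval $[u,v]$ except possibly the last, $X_u\in h_n\mathbb Z$ and $X_v=X_u\pm h_n$. Consider the Taylor remainder
\[
 g(X_v)-\sum_{k=0}^N\frac{g^{(k)}(X_u)}{k!}(\delta X_{u,v})^k .
\]
Since $N\ge2$, the $n$th term of $g$ contributes exactly $-h_n^p$. Since $N<p<N+1$, the other terms contribute at most
\[
 Ch_n^{N+1}\sum_{m<n}h_m^{p-N-1}+Ch_n^N\sum_{m>n}h_m^{p-N}=o(h_n^p).
\]
On the last interval the remainder is at most $Ch_n^p$ in absolute value. The remainders add up to $g(X_T)-g(X_0)-\Sigma(\pi_n)$. Hence $\liminf_n\Sigma(\pi_n)\ge g(X_T)-g(X_0)+T$.
\end{proof}

\section{Comments and comparison with earlier work}\label{sec:comments}

\subsection{Rough stochastic calculus}
The closest result is \cite[Theorem~4.24]{DFJS}. Its proof treats the two summands of \eqref{eq:old} separately. It handles $F$ through a joint level-two lift of $\bX$ and the martingales, following \cite{DOR,FZK}, and the martingale field through a Taylor expansion. Each summand must therefore be smooth by itself, which fails in Example~\ref{ex:spike}. Our proof uses no joint lift and expands only the full field.

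Rough stochastic It\^o formulas appear in \cite{FHL} and, with jumps, in the work of Allan and Pieper \cite{AP}. Dause, Friz and Pieper \cite{DFP} recently extended strongly controlled rough semimartingales and their It\^o formula to the c\`adl\`ag $p$-variation setting. All of these works assume $p<3$. To our knowledge, for $p\ge3$ Theorem~\ref{thm:main} is new even for a deterministic, time-independent $H$.

Without martingales, composition of controlled paths of arbitrary order with functions is known. See Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT}, who also treat flows and transport equations. The flow transformation in Corollary~\ref{cor:rsde} is that of \cite{CDFO} and \cite[Proposition~4.20]{DFJS}. What the corollary adds is its equivalence with an intrinsic equation for all $p$. Proposition~\ref{prop:sharp} is in the spirit of the $p$th variation corrections of Cont and Perkowski \cite{CP}.

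\subsection{Semimartingale fields}
Kunita's formula \cite[Theorem~3.3.1]{Kun} asks for a $C^2$ field that is a $C^1$ semimartingale with suitably regular local characteristics. The notation $\int G(dr,Y_r)$ is his. He also relates the regularity of a martingale field to that of its brackets \cite[Section~3.1]{Kun}. Other regularity assumptions for semimartingale $Y$ are considered in \cite{Kry,Zhao}. In Proposition~\ref{prop:trace} the martingale field need not be regular, and the required integrals are obtained directly along $Y$.

\subsection{Origin of the methods}
Graded jets, their re-expansion maps, and composition by truncated Taylor series come from \cite{Gub,Hai}. The twisted increment $\hd$ comes from rough evolution equations \cite{GT}. The convolution $\Gamma*M$ is the classical variation-of-constants expression, and a rough stochastic Duhamel principle for $p<3$ is proved in \cite{DFP}. Telescoping over dyadic scales, as in Theorem~\ref{thm:rec}, is the mechanism of Hairer's reconstruction theorem \cite{Hai}, of its stochastic version \cite{Ker}, and of stochastic sewing and the associated Doob--Meyer decompositions \cite{Le,FHL}. The stochastic results among these assume moment bounds. Here pathwise bounds control the brackets of the differences, and those brackets are absorbed into the clock.

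\subsection{Limits of the result}
All our processes are continuous, so the jump formulas of \cite{AP,DFP} are not covered. The closure statement in Theorem~\ref{thm:main} enlarges the clock and loses an arbitrarily small amount of order, whereas \cite[Theorem~4.16]{DFJS} stays in a fixed H\"older class when $\beta=0$. This does not affect the identity \eqref{eq:IW} or its iteration. Sharpness is proved only for non-integer $p$, and the regularity of $f$ in Corollary~\ref{cor:rsde} has not been optimized.

\appendix
\section{Two estimates for families of martingales}\label{sec:appendix}

\begin{lemma}\label{lem:app}
Let $A$ be a clock. Let $I^{h,j}$, $j\ge0$, be $\R^D$-valued martingales such that $I^{h,j}$ vanishes on $\{jh^p\ge A_T\}$. All bounds below are uniform in $h$ and $j$.
\begin{enumerate}
\item[(i)] If $\br{I^{h,j}}_T\lesssim h^{2\gamma}$, then $\sup_t|I^{h,j}_t|\lesssim h^{\gamma'}$ for every $\gamma'<\gamma$.
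\item[(ii)] If $\sup_t|I^{h,j}_t|\lesssim h^\gamma$, then $\sum_hh^{-2\theta}\sum_j\br{I^{h,j}}_T<\infty$ a.s.\ for every $\theta<\gamma-p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the event on which $A_T\le n$ and the random constant in the hypothesis is less than $n$. These events increase to a set of full measure. On $\Omega_n$, only the indices $j<nh^{-p}$ matter, and there are at most $2nh^{-p}$ of them.

(i) A real martingale satisfies $\mathbb P(\sup_t|I_t|\ge x,\ \br I_T\le y)\le2e^{-x^2/(2y)}$. Applying this to each coordinate gives
\[
 \mathbb P\Big(\Omega_n\cap\Big\{\sup_{j,t}|I^{h,j}_t|>h^{\gamma'}\Big\}\Big)
 \le4Dn\,h^{-p}\exp\Big(-\frac{h^{-2(\gamma-\gamma')}}{2Dn}\Big).
\]
This is summable in $h$. By Borel--Cantelli, a.s.\ $\sup_{j,t}|I^{h,j}_t|\le h^{\gamma'}$ for all small $h$. The remaining scales involve finitely many continuous paths, which are absorbed into the random constant.

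(ii) Let $\tau$ be the first time at which $|I^{h,j}|$ reaches $nh^\gamma$, capped at $T$. On $\Omega_n$ we have $\tau=T$. Therefore
\[
 \E\big[1_{\Omega_n}\br{I^{h,j}}_T\big]\le\E\br{I^{h,j}}_\tau=\E|I^{h,j}_\tau|^2\le n^2h^{2\gamma}.
\]
The expectation of the double series on $\Omega_n$ is thus at most $2n^3\sum_hh^{2\gamma-p-2\theta}<\infty$.
\end{proof}

\end{document}
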